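\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,lmodern,hyperref}

\newcommand*{\GCH}{\mathsf{GCH}}
\newcommand*{\ZFC}{\mathsf{ZFC}}
\newcommand*{\power}{\mathscr{P}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calF}{\mathcal{F}}
\newcommand*{\calG}{\mathcal{G}}
\newcommand*{\calN}{\mathcal{N}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\calW}{\mathcal{W}}
\newcommand*{\bbB}{\mathbb{B}}
\newcommand*{\bbP}{\mathbb{P}}
\newcommand*{\bbQ}{\mathbb{Q}}
\newcommand*{\bbR}{\mathbb{R}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\tup}[1]{\langle#1\rangle}
\newcommand*{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\id}{id}

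\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corstar}{Corollary}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem*{rk}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title[Strong compactness from maximal independent families]{Strongly compact cardinals from proper classes\\of maximal \(\theta\)-independent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kunen showed that one maximal \(\sigma\)-independent family is equiconsistent with a measurable cardinal, and Ryan-Smith asked how strong a proper class of such families is. We prove that a proper class of maximal \(\kappa\)-independent families can turn a weak large cardinal into a strongly compact one: if \(\kappa\) is tall (for example, strong), \(\GCH\) holds from \(\kappa\) onwards, and there are maximal \(\kappa\)-independent families of arbitrarily large cardinality, then \(\kappa\) is strongly compact. Conversely, one strongly compact cardinal \(\kappa\) suffices to force such families to exist. This gives exact equiconsistencies with a strongly compact cardinal, one of them free of cardinal arithmetic assumptions, without any inner model theory. The main tool is a construction of \(\kappa\)-complete ultrafilters on arbitrarily large Cohen algebras from tallness and a bounded amount of compactness. We also show that, over \(\GCH\), an \(\aleph_2\)-c.c.\ forcing that preserves \(\aleph_1\) can produce arbitrarily large maximal \(\sigma\)-independent families only if there is an \(\aleph_1\)-strongly compact cardinal.
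\end{abstract}

\maketitle

\section{Introduction}

The connection between independent families and large cardinals goes back to Kunen \cite{kunen}, who proved in 1983 that a maximal \(\sigma\)-independent family is equiconsistent with a measurable cardinal. Let \(\theta\) be regular and uncountable. A family \(\calA\subseteq\power(Z)\) of cardinality at least \(\theta\) is \emph{\(\theta\)-independent} if
\begin{equation*}
\calA^p=\{z\in Z\mid(\forall A\in\dom p)\,(z\in A\leftrightarrow p(A)=1)\}
\end{equation*}
is non-empty for every partial \(p\colon\calA\to2\) with \(\abs p<\theta\). The case \(\theta=\aleph_1\) is called \(\sigma\)-independence. We call \(\calA\) \emph{uniform} if every \(\calA^p\) has cardinality \(\abs Z\).

Eskew and Fischer \cite{ef} studied the possible sizes of maximal families. Ryan-Smith \cite{rs}, developing a remark of Kunen, used a \(\theta^+\)-strongly compact cardinal to force maximal \(\theta\)-independent families on a proper class of cardinals. She asked whether a strongly compact \(\kappa\) yields a proper class of maximal \(\kappa\)-independent families, whether a strong cardinal would be enough for her theorem, and what the consistency strength of a proper class of families is \cite[Questions~5.1--5.3]{rs}. She expressed the hope that this could be approached without an inner model theory for strongly compact cardinals. The lower bounds in \cite{rs} are finitely many measurable cardinals.

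The phrase ``a proper class of families'' needs some care, because a family that is maximal on \(Z\) is still maximal on any superset of \(Z\). The substantial reading is that there are families of arbitrarily large cardinality, as there are in the model of \cite{rs}. Our main result is that such families produce a strongly compact cardinal in \(V\) itself, given a much weaker large cardinal to start from. We say that \(\kappa\) is \emph{\(\lambda\)-compact} if \(\power_\kappa(\lambda)\) carries a fine \(\kappa\)-complete ultrafilter.

\begin{thmA}[Section~\ref{ss:tall}]
Let \(\kappa\) be a tall cardinal. Each of the following implies that \(\kappa\) is strongly compact.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(2^\lambda=\lambda^+\) for all \(\lambda\geq\kappa\), and there are maximal \(\kappa\)-independent families of arbitrarily large cardinality.
\item For some regular \(\theta\geq\kappa\), \(\kappa\) is \(2^{2^\theta}\)-compact and every regular \(\lambda>2^{2^\theta}\) carries a uniform maximal \(\theta\)-independent family.
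\end{enumerate}
\end{thmA}

Tall cardinals are equiconsistent with strong cardinals \cite{tall}. The assumptions of (1) other than the families hold in the canonical inner model for one strong cardinal, so it is the families that supply the strength. The next theorem is the converse, and it answers the second part of \cite[Question~5.1]{rs}.

\begin{thmB}[Section~\ref{ss:sc}]
Let \(\kappa\) be strongly compact. There is a forcing extension, with the same cardinals and continuum function from \(\kappa\) onwards, in which \(\kappa\) is strongly compact and every \(\lambda\) with \(\cf(\lambda)\geq\kappa\) carries a uniform maximal \(\kappa\)-independent family of cardinality \(2^\lambda\).
\end{thmB}

Strongly compact cardinals are tall, so the two theorems combine as follows.

\begin{corstar}
The following are equiconsistent over \(\ZFC\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a strongly compact cardinal.
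\item There is a tall, \(2^{2^\kappa}\)-compact cardinal \(\kappa\) such that every regular \(\lambda\geq\kappa\) carries a uniform maximal \(\kappa\)-independent family.
\end{enumerate}
So are the following.
\begin{enumerate}[label=\textup{(\alph*)},resume]
\item There is a strongly compact cardinal \(\kappa\), and \(\GCH\) holds from \(\kappa\) onwards.
\item There is a tall cardinal \(\kappa\), \(\GCH\) holds from \(\kappa\) onwards, and there are maximal \(\kappa\)-independent families of arbitrarily large cardinality.
\end{enumerate}
\end{corstar}

Theorem~A does not apply to \(\sigma\)-independence, since it needs a tall cardinal at or below \(\theta\). We do not determine the outright consistency strength in that case. We can, however, show that Ryan-Smith's hypothesis is optimal for a wide class of forcing constructions.

\begin{thmC}[Section~\ref{ss:small}]
Let \(\theta\) be regular and uncountable.
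\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let \(\mu>\theta\) be a strong limit of countable cofinality with \(2^\mu=\mu^+\). If there is a maximal \(\theta\)-independent family of cardinality at least \(\mu\), then \(\square_\mu\) fails.
\item Assume \(\GCH\) and let \(\theta\) be a successor cardinal. There is a \(\theta^+\)-strongly compact cardinal if and only if, in some \(\theta^+\)-c.c.\ forcing extension in which \(\theta\) is regular, there are maximal \(\theta\)-independent families of arbitrarily large cardinality.
\end{enumerate}
\end{thmC}

The canonical inner models for strong and Woodin cardinals satisfy \(\GCH\) and \(\square_\mu\) for all \(\mu\) \cite{sz}, and set forcing preserves these for large \(\mu\). By (1), no set-generic extension of such a model has arbitrarily large maximal \(\theta\)-independent families. So a strong cardinal cannot replace the hypothesis of \cite[Theorem~A]{rs}, which answers the second part of \cite[Question~5.2]{rs}.

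Several of our ingredients are borrowed. Lemma~\ref{lem:hom} is Kunen's. Composing a Boolean-valued ultrafilter with a genuine one is the idea behind the transfer theorems of Woodin and Foreman \cite{foreman}. Modifying one Cohen generic to obtain another over the target of an embedding goes back to Woodin (see \cite{cummings}). The counting in Lemma~\ref{lem:count} is of the kind used to compare strongly tall and strongly compact cardinals \cite{ag,frechet}. The forcing for Theorem~B is a variant of Hamkins's lottery preparation \cite{lottery}, and deciding many names with a single condition is the technique of that paper and of \cite{adu}. The main new step is Theorem~\ref{thm:cohen}.

\subsection{Structure of the paper}

Section~\ref{s:prelim} fixes notation and lists the results that we quote. Section~\ref{s:hammers} contains two tools: one turns a maximal family into a homomorphism with values in a Cohen algebra, and the other puts a complete ultrafilter on that algebra. Theorems~A, B and C are proved in Section~\ref{s:nails}, and Section~\ref{s:future} records what remains open.

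\section{Preliminaries}\label{s:prelim}

We work in \(\ZFC\), and \(\theta\) always denotes a regular uncountable cardinal.

\subsection{Independent families}

Say that \(p\) \emph{settles} \(Y\subseteq Z\) if \(\calA^p\subseteq Y\) or \(\calA^p\cap Y=\emptyset\). A \(\theta\)-independent family \(\calA\subseteq\power(Z)\) is maximal exactly when every subset of \(Z\) is settled by some \(p\). If a maximal \(\theta\)-independent family exists then \(\theta^{{<}\theta}=\theta\) \cite[Theorem~1]{kunen}.

\subsection{Large cardinals}

A cardinal \(\kappa\) is \emph{tall} if for every \(\Lambda\) there is an elementary embedding \(i\colon V\to N\) into an inner model with \(\crit(i)=\kappa\), \(i(\kappa)>\Lambda\) and \({}^\kappa N\subseteq N\) \cite{tall}. It is \emph{strongly compact} if it is \(\lambda\)-compact for all \(\lambda\geq\kappa\). As in \cite{bm,rs}, \(\nu\) is \emph{\(\delta\)-strongly compact} if \(\power_\nu(\lambda)\) carries a fine \(\delta\)-complete ultrafilter for all \(\lambda\geq\nu\). An ultrafilter on \(Z\) is \emph{uniform} if all of its members have cardinality \(\abs Z\).

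\begin{fact}[Ketonen \cite{ketonen}; see {\cite[Section~2]{goldberg}}]\label{fact:ketonen}
Let \(\delta\leq\nu\leq\lambda\) be regular and uncountable. Then \(\power_\nu(\lambda)\) carries a fine \(\delta\)-complete ultrafilter if and only if every regular cardinal in \([\nu,\lambda]\) carries a uniform \(\delta\)-complete ultrafilter.
\end{fact}

\begin{fact}[Kunen--Prikry \cite{kp}]\label{fact:kp}
If \(\rho\) is regular and \(\rho^+\) carries a uniform \(\delta\)-complete ultrafilter, then so does \(\rho\).
\end{fact}

A function \(f\colon\kappa\to\kappa\) has the \emph{Menas property} if for every \(\lambda\geq\kappa\) there is a fine \(\kappa\)-complete ultrafilter on \(\power_\kappa(\lambda)\) whose ultrapower \(j\colon V\to M\) satisfies \(\abs{[\id]}^M<j(f)(\kappa)\).

\begin{fact}[Hamkins {\cite[Section~1]{lottery}}]\label{fact:menas}
If \(\kappa\) is strongly compact then, after fast function forcing, which has cardinality \(\kappa\), \(\kappa\) is still strongly compact and there is a function with the Menas property.
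\end{fact}

\subsection{Forcing}

Let \(\Fn_\theta(X)\) be the set of partial functions \(X\to2\) of cardinality less than \(\theta\), ordered by reverse inclusion, and let \(\Add(\theta,\eta)=\Fn_\theta(\eta\times\theta)\). We regard \(\Fn_\theta(X)\) as a dense subset of its Boolean completion \(\bbB_\theta(X)\). For \(a\subseteq X\), \(\bbB_\theta(a)\) is a complete subalgebra of \(\bbB_\theta(X)\), and
\begin{equation}\label{eq:restrict}
p\leq u\iff p\res a\leq u\qquad\text{for }p\in\Fn_\theta(X),\ u\in\bbB_\theta(a).
\end{equation}
If \(\theta^{{<}\theta}=\theta\) then \(\Fn_\theta(X)\) has the \(\theta^+\)-c.c., so each element of \(\bbB_\theta(X)\) lies in \(\bbB_\theta(a)\) for some \(a\) with \(\abs a\leq\theta\).

A homomorphism of Boolean algebras is \emph{\(\delta\)-complete} if it preserves meets of fewer than \(\delta\) elements. The preimage of a \(\delta\)-complete ultrafilter under such a map is a \(\delta\)-complete ultrafilter.

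\section{Hammers}\label{s:hammers}

Our first tool says that a maximal family is an ultrafilter with values in a Cohen algebra. It is due to Kunen \cite{kunen} (see also \cite[Section~2]{ef}), and we include the short proof.

\begin{lem}\label{lem:hom}
Let \(\calA\subseteq\power(Z)\) be maximal \(\theta\)-independent. There are \(p_0\in\Fn_\theta(\calA)\) and, with \(X=\calA\setminus\dom p_0\), a \(\theta\)-complete homomorphism \(h\colon\power(Z)\to\bbB_\theta(X)\) such that \(h(Y)\neq0\) if and only if \(\calA^p\subseteq Y\) for some \(p\leq p_0\).
\end{lem}

\begin{proof}
We first find \(p_0\) such that, for every \(Y\subseteq Z\), the conditions settling \(Y\) are dense below \(p_0\). If there is none, then there is a maximal antichain \(E\) and, for each \(q\in E\), a set \(Y_q\) settled by no extension of \(q\). The sets \(\calA^q\) for \(q\in E\) are pairwise disjoint. Some \(p\) settles \(\bigcup_{q\in E}(Y_q\cap\calA^q)\), and if \(q\in E\) is compatible with \(p\) then \(p\cup q\) settles \(Y_q\). This is a contradiction.

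Identify the conditions below \(p_0\) with \(\Fn_\theta(X)\), and let
\begin{equation*}
h(Y)=\bigvee\{p\leq p_0\mid\calA^p\subseteq Y\}.
\end{equation*}
No \(\calA^p\) is empty, so if \(p\leq p_0\) settles \(Y\) then \(p\leq h(Y)\) when \(\calA^p\subseteq Y\), and \(p\leq\neg h(Y)\) otherwise. As the forcing is \(\theta\)-closed, the conditions settling each of fewer than \(\theta\) given sets are dense below \(p_0\). Hence \(h\) preserves complements and meets of fewer than \(\theta\) sets.
\end{proof}

If \(\calA\) is uniform then \(h\) vanishes on all sets of cardinality less than \(\abs Z\). Without uniformity, a large family still gives a weak form of this.

\begin{lem}\label{lem:count}
Let \(\eta\geq\theta\), and suppose that there is a maximal \(\theta\)-independent family of cardinality at least \(\eta\). Then there are a set \(X'\) with \(\abs{X'}\leq2^{2^\eta}\) and a \(\theta\)-complete homomorphism \(h'\colon\power(2^\eta)\to\bbB_\theta(X')\) such that \(h'(Y)=0\) whenever \((2^\theta)^{\abs Y}<\eta\).
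\end{lem}

\begin{proof}
Take \(Z\), \(p_0\), \(X\) and \(h\) from Lemma~\ref{lem:hom}, and choose distinct \(A_{\alpha,\zeta}\in X\) for \(\alpha<\eta\) and \(\zeta<\theta\). Let \(T\) be the set of functions \(\eta\times\theta\to2\), which we identify with \(2^\eta\). Define \(F\colon Z\to T\) by \(F(z)(\alpha,\zeta)=1\) if and only if \(z\in A_{\alpha,\zeta}\), and let \(h'(Y)=h(F^{-1}[Y])\). By the \(\theta^+\)-c.c., the range of \(h'\) lies in \(\bbB_\theta(X')\) for some \(X'\subseteq X\) of cardinality at most \(2^{2^\eta}\).

For \(t\in T\) let \(g_\alpha(t)=t(\alpha,\cdot)\in{}^\theta2\). If \(\alpha\neq\beta\) then every \(p\leq p_0\) has an extension giving different values to \(A_{\alpha,\zeta}\) and \(A_{\beta,\zeta}\) for some \(\zeta\). Therefore \(h'(\{t\mid g_\alpha(t)=g_\beta(t)\})=0\). So if \(h'(Y)\neq0\) then the functions \(g_\alpha\res Y\) are pairwise distinct, and \(\eta\leq(2^\theta)^{\abs Y}\).
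\end{proof}

To obtain genuine ultrafilters from these homomorphisms we need complete ultrafilters on \(\bbB_\theta(X)\) for arbitrarily large \(X\). The obvious source of these is a strongly compact cardinal, which is what we are trying to produce. Our second tool shows that much less is needed.

\begin{thm}\label{thm:cohen}
Let \(\delta\) be tall and let \(\theta\geq\delta\) satisfy \(\theta^{{<}\theta}=\theta\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(\theta=\delta\) and \(2^\delta=\delta^+\), then \(\bbB_\theta(X)\) carries a \(\delta\)-complete ultrafilter whenever \(\abs X<\delta^{+\omega}\).
\item If \(\delta\) is \(2^{2^\theta}\)-compact, then \(\bbB_\theta(X)\) carries a \(\delta\)-complete ultrafilter for every set \(X\).
\end{enumerate}
\end{thm}

The idea is to cover \(X\) by ``charts'' of cardinality \(\theta\). A tall embedding \(i\) leaves enough room below \(i(\delta)\) to give each chart its own block of coordinates in the image of a single Cohen forcing of cardinality \(\theta\). We pull back one sufficiently generic filter along the charts. The work lies in making the results agree where charts overlap.

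\begin{proof}
We may assume that \(\abs X\geq\theta\). It is enough to find \(\delta\)-complete ultrafilters \(\calU_a\) on \(\bbB_\theta(a)\), for \(a\in[X]^\theta\), such that
\begin{equation}\label{eq:cohere}
\calU_{a'}\cap\bbB_\theta(a)=\calU_a\qquad\text{whenever }a\subseteq a'.
\end{equation}
Their union is then as required, because any \(\theta\) elements of \(\bbB_\theta(X)\) lie in a single \(\bbB_\theta(a)\).

Let \(\Lambda=(\abs X^\theta)^+\). Let \(T\) be the set of injections from ordinals less than \(\delta\) into \(\delta\), and let \(\calF\) be the set of functions from \(T\) to the dense open subsets of \(\Fn_\theta(\delta\times\theta)\). Since \(\abs T=\delta\) and \(\abs{\Fn_\theta(\delta\times\theta)}=\theta\), we have \(\abs\calF\leq2^\theta\). Let \(S\) be the set of injections from ordinals \(\gamma\leq\delta\) into \(\Lambda\).

\begin{claim}\label{claim:filter}
In either case of the theorem, there are an elementary embedding \(i\colon V\to N\) with \(\crit(i)=\delta\), \(i(\delta)>\Lambda\) and \({}^\delta N\subseteq N\), and a filter \(H\) on \(\bbQ=i(\Fn_\theta(\delta\times\theta))\) that meets \(i(f)(s)\) for all \(f\in\calF\) and \(s\in S\).
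\end{claim}

\begin{poc}
For any embedding with the three listed properties, \(S\in N\) and \(S\subseteq i(T)\). Moreover \(\abs S^N<i(\delta)\), since \(i(\delta)\) is inaccessible in \(N\). In \(N\), the forcing \(\bbQ\) is \(i(\theta)\)-closed and \(i(\theta)\geq i(\delta)\).

In case (1), take any such \(i\). For each \(f\in\calF\), the set \(D_f=\bigcap_{s\in S}i(f)(s)\) is dense and open in \(\bbQ\). There are at most \(\delta^+\) of these sets, and \(\bbQ\) is \(\delta^+\)-closed in \(V\) because \({}^\delta N\subseteq N\). So some descending sequence of length \(\delta^+\) meets them all, and we let \(H\) be the filter it generates.

In case (2), let \(j\colon V\to M\) be the ultrapower by a fine \(\delta\)-complete ultrafilter on \(\power_\delta(2^\theta)\). Then \(\crit(j)=\delta\), \({}^\delta M\subseteq M\), and there is \(\calG_0\in M\) with \(j[\calF]\subseteq\calG_0\subseteq j(\calF)\) and \(\abs{\calG_0}^M<j(\delta)\). In \(M\) the cardinal \(j(\delta)\) is tall, so there is \(k\colon M\to N\), definable in \(M\), with \(\crit(k)=j(\delta)\), \(k(j(\delta))>\Lambda\), and \(N\) closed under \(j(\delta)\)-sequences from \(M\). The composition \(i=k\circ j\) has the three listed properties. The set \(\calG=k(\calG_0)\) satisfies \(i[\calF]\subseteq\calG\subseteq i(\calF)\) and \(\abs\calG^N<i(\delta)\). Hence some \(q\in\bbQ\) lies in \(g(s)\) for all \(g\in\calG\) and \(s\in S\), and we let \(H\) be the filter generated by \(q\).
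\end{poc}

Fix \(i\) and \(H\). An \emph{atlas} is a sequence \(\tup{e_k\mid k<K}\) of injections \(\theta\to X\), with \(K<\Lambda\). Given an atlas, say that \(\sigma\subseteq K\) \emph{covers} \(a\subseteq X\) if \(a\subseteq\ran e_k\) for some \(k\in\sigma\). For \(\xi\in\bigcup_{k\in\sigma}\ran i(e_k)\) define
\begin{equation*}
\pi_\sigma(\xi)=\bigl(k,\,i(e_k)^{-1}(\xi)\bigr),\quad\text{where \(k\in\sigma\) is least with }\xi\in\ran i(e_k).
\end{equation*}
This is an injection into \(\Lambda\times i(\theta)\), which is a subset of \(i(\delta\times\theta)\). If \(\sigma\) covers \(a\) then \(\pi_\sigma\) is defined on all of \(i(a)\).

\begin{claim}\label{claim:local}
Suppose that \(a\in[X]^\theta\) and that \(\sigma\subseteq K\) covers \(a\), with \(\abs\sigma\leq\delta\). Then \(\pi=\pi_\sigma\res i(a)\) belongs to \(N\), and
\begin{equation*}
\calU(a,\sigma)=\{u\in\bbB_\theta(a)\mid(\exists q\in H)\ q\circ\pi\leq i(u)\}
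\end{equation*}
is a \(\delta\)-complete ultrafilter on \(\bbB_\theta(a)\).
\end{claim}

\begin{poc}
Fix a bijection \(s\colon\gamma\to\sigma\) with \(\gamma\leq\delta\) and \(a\subseteq\ran e_{s(0)}\). Note that \(s\in S\). For each \(t\in T\) with \(0<\dom t\leq\gamma\), define an injection \(\varpi_t\colon a\to\delta\times\theta\) by
\begin{equation*}
\varpi_t(x)=\bigl(t(\tau),\,e_{s(\tau)}^{-1}(x)\bigr),
\end{equation*}
where \(\tau<\dom t\) is chosen to minimise \(s(\tau)\) subject to \(x\in\ran e_{s(\tau)}\). Now apply \(i\) to the function \(\varpi\colon t\mapsto\varpi_t\) and evaluate it at \(s\in i(T)\). Only indices \(\tau<\gamma\) are involved, and these are fixed by \(i\). For such \(\tau\) the relevant chart is \(i(e_{s(\tau)})\), and the ordinals \(i(s)(\tau)=i(s(\tau))\) are ordered in the same way as the ordinals \(s(\tau)\). Therefore \(i(\varpi)_s=\pi\). In particular \(\pi\in N\), and since \(\pi\) is injective, \(q\circ\pi\in i(\Fn_\theta(a))\) for every \(q\in\bbQ\).

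Let \(D\subseteq\Fn_\theta(a)\) be dense and open. For \(t\) as above let
\begin{equation*}
f(t)=\{q\in\Fn_\theta(\delta\times\theta)\mid q\circ\varpi_t\in D\},
\end{equation*}
and for all other \(t\in T\) let \(f(t)=\Fn_\theta(\delta\times\theta)\). Each \(f(t)\) is open. It is dense because, if \(p\in D\) extends \(q\circ\varpi_t\), then \(q\cup(p\circ\varpi_t^{-1})\in f(t)\). So \(f\in\calF\), and \(H\) meets \(i(f)(s)=\{q\in\bbQ\mid q\circ\pi\in i(D)\}\).

We have shown that the directed set \(\{q\circ\pi\mid q\in H\}\) meets \(i(D)\) for every dense open \(D\). Directedness makes \(\calU(a,\sigma)\) a proper filter. Given \(\tup{u_\alpha\mid\alpha<\beta}\) with \(\beta<\delta\), consider the dense open set of \(p\) such that either \(p\leq\bigwedge_{\alpha<\beta}u_\alpha\) or \(p\leq\neg u_\alpha\) for some \(\alpha<\beta\). As \(\beta<\crit(i)\), we find that \(\calU(a,\sigma)\) contains either \(\bigwedge_{\alpha<\beta}u_\alpha\) or some \(\neg u_\alpha\). Thus it is a \(\delta\)-complete ultrafilter.
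\end{poc}

Suppose that \(a\subseteq a'\), and that \((a,\sigma)\) and \((a',\sigma')\) are as in Claim~\ref{claim:local}. By \eqref{eq:restrict}, applied in \(N\),
\begin{equation}\label{eq:agree}
\pi_\sigma\res i(a)=\pi_{\sigma'}\res i(a)\implies\calU(a',\sigma')\cap\bbB_\theta(a)=\calU(a,\sigma).
\end{equation}
It remains to choose the atlas and to arrange this agreement.

\medskip
\textit{Case} (1).\quad We may assume that \(X=\delta^{+n}\) for some \(n<\omega\). Given an atlas, call the first coordinate of \(\pi_K(\xi)\) the \emph{index} of \(\xi\).

\begin{claim}\label{claim:atlas}
There is an atlas for \(\delta^{+n}\) such that every \(a\subseteq\delta^{+n}\) with \(\abs a\leq\delta\) is contained in the range of one chart, and the elements of \(i(a)\) have at most \(\delta\) different indices.
\end{claim}

\begin{poc}
For \(n=0\) the identity chart suffices. Suppose that \(\tup{e_k\mid k<K}\) works for \(n\). For \(\delta^{+n}\leq\alpha<\delta^{+n+1}\) fix a bijection \(g_\alpha\colon\delta^{+n}\to\alpha\). Take the charts \(g_\alpha\circ e_k\), listed in the lexicographic order of the pairs \((\alpha,k)\).

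Let \(a\subseteq\delta^{+n+1}\) have cardinality at most \(\delta\). It is bounded, so it is contained in the range of one chart. For \(\xi\in i(a)\), let \(\alpha\geq\delta^{+n}\) be least with \(\xi<i(\alpha)\). Then \(\xi\in i(a\cap\alpha)\), so minimality gives
\begin{equation*}
\alpha=\max\bigl\{\delta^{+n},\,\sup\{\beta+1\mid\beta\in a\cap\alpha\}\bigr\}.
\end{equation*}
As \(a\) has at most \(\delta\) initial segments, there are at most \(\delta\) possibilities for \(\alpha\). The index of \(\xi\) corresponds to \((\alpha,k)\), where \(k\) is the old index of \(i(g_\alpha)^{-1}(\xi)\). This point lies in \(i(g_\alpha^{-1}[a\cap\alpha])\), so for each \(\alpha\) there are at most \(\delta\) possibilities for \(k\).
\end{poc}

Using this atlas, let \(\sigma(a)\) consist of the indices of elements of \(i(a)\), together with one \(k\) such that \(a\subseteq\ran e_k\). Then \(\abs{\sigma(a)}\leq\delta\) and \(\pi_{\sigma(a)}\res i(a)=\pi_K\res i(a)\). By \eqref{eq:agree}, the ultrafilters \(\calU_a=\calU(a,\sigma(a))\) satisfy \eqref{eq:cohere}.

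\medskip
\textit{Case} (2).\quad Let the atlas list all injections \(\theta\to X\). The elements of \(i(a)\) may now have as many as \(2^\theta\) indices, so we shall take a limit over small sets of them.

For \(a\in[X]^\theta\) and \(k<K\), let \(k^a\leq k\) be least such that \(a\cap\ran e_{k^a}=a\cap\ran e_k\). Let \(K_a=\{k^a\mid k<K\}\). Then \(\abs{K_a}\leq2^\theta\), and \(K_a\) covers \(a\). If \(a\subseteq a'\) then \(K_a\subseteq K_{a'}\), because charts with the same trace on \(a'\) have the same trace on \(a\). We also observe:
\begin{itemize}
\item[(\(*\))] If \(\sigma\) covers \(a\) and is closed under \(k\mapsto k^a\), then \(\sigma\cap K_a\) covers \(a\) and \(\pi_\sigma\res i(a)=\pi_{\sigma\cap K_a}\res i(a)\).
\end{itemize}
Indeed, let \(\xi\in i(a)\) and let \(k\in\sigma\) be least with \(\xi\in\ran i(e_k)\). Then \(\xi\in\ran i(e_{k^a})\) and \(k^a\in\sigma\), so \(k=k^a\in K_a\).

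Let \(\Phi\) be the set of functions \(2^\theta\to2^\theta\). Since \(\abs\Phi=2^{2^\theta}\), there is a fine \(\delta\)-complete ultrafilter on \(\power_\delta(\Phi)\). Let \(\calW\) be its image under the map sending \(z\) to the closure of \(\{0\}\) under the members of \(z\). Then \(\calW\) is a \(\delta\)-complete ultrafilter on \(\power_\delta(2^\theta)\). For each partial function \(\varphi\colon2^\theta\to2^\theta\), \(\calW\)-almost every \(y\) is closed under \(\varphi\). Considering constant functions, we see that \(\calW\) is also fine.

For each \(a\) fix an injection \(v_a\colon K_a\to2^\theta\), and let \(\sigma_a(y)=v_a^{-1}[y]\). By fineness, \(\sigma_a(y)\) covers \(a\) for almost every \(y\). So
\begin{equation*}
\calU_a=\bigl\{u\in\bbB_\theta(a)\mid u\in\calU(a,\sigma_a(y))\text{ for \(\calW\)-almost every }y\bigr\}
\end{equation*}
is a \(\delta\)-complete ultrafilter on \(\bbB_\theta(a)\).

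Suppose that \(a\subseteq a'\). Almost every \(y\) is closed under the three partial functions
\begin{equation*}
v_{a'}\circ v_a^{-1},\qquad v_a\circ v_{a'}^{-1},\qquad\beta\mapsto v_{a'}\bigl((v_{a'}^{-1}(\beta))^a\bigr).
\end{equation*}
For such \(y\), the first two give \(\sigma_{a'}(y)\cap K_a=\sigma_a(y)\), and the third shows that \(\sigma_{a'}(y)\) is closed under \(k\mapsto k^a\). By (\(*\)) and \eqref{eq:agree},
\begin{equation*}
\calU(a',\sigma_{a'}(y))\cap\bbB_\theta(a)=\calU(a,\sigma_a(y))
\end{equation*}
for almost every \(y\). This gives \eqref{eq:cohere}.
\end{proof}

\section{Nails}\label{s:nails}

\subsection{A tall cardinal}\label{ss:tall}

The second half of Theorem~A comes from using the two tools one after the other. For the first half we use them twice: once to obtain a small amount of compactness, and again to obtain the rest.

\begin{proof}[Proof of Theorem~A]
Assume (2). Since \(\kappa\) is \(2^{2^\theta}\)-compact, every regular cardinal in \([\kappa,2^{2^\theta}]\) carries a uniform \(\kappa\)-complete ultrafilter. Let \(\lambda>2^{2^\theta}\) be regular, and apply Lemma~\ref{lem:hom} to a uniform maximal \(\theta\)-independent family on \(\lambda\). We obtain a \(\theta\)-complete homomorphism \(h\colon\power(\lambda)\to\bbB_\theta(X)\) that vanishes on sets of cardinality less than \(\lambda\). We have \(\theta^{{<}\theta}=\theta\), so Theorem~\ref{thm:cohen}(2) provides a \(\kappa\)-complete ultrafilter \(\calU\) on \(\bbB_\theta(X)\). Then \(h^{-1}[\calU]\) is a uniform \(\kappa\)-complete ultrafilter on \(\lambda\). By Fact~\ref{fact:ketonen}, \(\kappa\) is strongly compact.

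Now assume (1). We first prove the following for regular \(\gamma\geq\kappa\).
\begin{itemize}
\item[(\(\dagger\))] If \(\bbB_\kappa(X)\) carries a \(\kappa\)-complete ultrafilter whenever \(\abs X\leq\gamma^{+4}\), then \(\gamma\) carries a uniform \(\kappa\)-complete ultrafilter.
\end{itemize}
Apply Lemma~\ref{lem:count} with \(\theta=\kappa\) and \(\eta=\gamma^{++}\). By \(\GCH\) we obtain a \(\kappa\)-complete homomorphism \(h'\colon\power(\gamma^{+3})\to\bbB_\kappa(X')\) with \(\abs{X'}\leq\gamma^{+4}\). It vanishes on sets of cardinality at most \(\gamma\), as \((2^\kappa)^\gamma=\gamma^+<\eta\). Pulling back a \(\kappa\)-complete ultrafilter on \(\bbB_\kappa(X')\), we get one on \(\gamma^{+3}\) that contains no set of cardinality at most \(\gamma\). Its restriction to a member of least cardinality is uniform, and that cardinality is \(\gamma^+\), \(\gamma^{++}\) or \(\gamma^{+3}\). At most three applications of Fact~\ref{fact:kp} now give (\(\dagger\)).

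By Theorem~\ref{thm:cohen}(1), the hypothesis of (\(\dagger\)) holds for \(\gamma=\kappa,\kappa^+,\kappa^{++}\). So \(\kappa\) is \(\kappa^{++}\)-compact by Fact~\ref{fact:ketonen}. But \(\kappa^{++}=2^{2^\kappa}\), so by Theorem~\ref{thm:cohen}(2) the hypothesis of (\(\dagger\)) holds for every regular \(\gamma\geq\kappa\). By Fact~\ref{fact:ketonen} again, \(\kappa\) is strongly compact.
\end{proof}

\subsection{A strongly compact cardinal}\label{ss:sc}

For the converse we need a quotient algebra that is exactly a Cohen algebra of the right size. We choose a point in the ultrapower that records every bit of the generic added at stage \(\kappa\), and then use one condition to make the rest of the iteration irrelevant.

\begin{proof}[Proof of Theorem~B]
By Fact~\ref{fact:menas} we may assume that there is \(f\colon\kappa\to\kappa\setminus\{0\}\) with the Menas property. Let \(\bbP\) be the Easton-support iteration of length \(\kappa\) that is non-trivial only at inaccessible cardinals \(\alpha\) closed under \(f\). At such a stage it forces with the lottery sum of the posets \(\Add(\alpha,\eta)\) for \(\eta\leq f(\alpha)\). That is, the generic selects some \(\eta\), possibly \(0\), and is then generic for \(\Add(\alpha,\eta)\). As usual \(\bbP\subseteq V_\kappa\) has the \(\kappa\)-c.c.\ and preserves the inaccessibility of \(\kappa\). Both forcings used have cardinality \(\kappa\), so cardinals and the continuum function from \(\kappa\) onwards are preserved. Let \(G\subseteq\bbP\) be \(V\)-generic.

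Fix \(\lambda\) with \(\cf(\lambda)\geq\kappa\), and let \(\Lambda=2^\lambda\). By Solovay's theorem \cite{solovay}, \(\lambda^{{<}\kappa}=\lambda\) in \(V\). In \(V[G]\) let
\begin{equation*}
Z=\{(y,w)\mid y\in\power_\kappa(\lambda)^V,\ w\subseteq\power(y)^V\},
\end{equation*}
so that \(\abs Z=\lambda\). For \(A\in\power(\lambda)^V\) let \(X_A=\{(y,w)\in Z\mid A\cap y\in w\}\). In \(V\), fix a bijection \(c\colon\power(\lambda)\to\Lambda\times\kappa\), and a set \(\calN\) of \(\Lambda\) many \(\bbP\)-names such that every subset of \(Z\) in \(V[G]\) has a name in \(\calN\).

\medskip
\textit{The embedding.}\quad Let \(j\colon V\to M\) be the ultrapower by an ultrafilter on \(\power_\kappa(\Lambda)\) witnessing the Menas property. Then \(\Lambda<j(f)(\kappa)\). For every \(E\in V\) with \(\abs E\leq\Lambda\) there is \(\hat E\in M\) with
\begin{equation*}
j[E]\subseteq\hat E\subseteq j(E)\quad\text{and}\quad\abs{\hat E}^M<j(f)(\kappa).
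\end{equation*}
Fix such covers \(\hat\lambda\), \(\hat P\) and \(\hat\calN\) for \(\lambda\), \(\power(\lambda)\) and \(\calN\). Choose \(y^*\in j(\power_\kappa(\lambda))\) that contains \(\hat\lambda\) and is large enough for distinct members of \(\hat P\) to have distinct traces on \(y^*\). For each \(A\subseteq\lambda\), let \(g_A\) represent \(c(A)\) in the ultrapower. The function \(u\mapsto\tup{g_A(u)\mid A\subseteq\lambda}\) then represents a function \(x\in M\) with
\begin{equation*}
x(j(A))=c(A)\qquad\text{for all }A\in\power(\lambda)^V.
\end{equation*}

In \(M\), \(j(\bbP)\) factors as \(\bbP\), followed by the lottery at stage \(\kappa\), followed by a tail \(\bbR\). The tail has no non-trivial stage in \((\kappa,j(f)(\kappa)]\), so it is closed under descending sequences of length \(j(f)(\kappa)\). Since \(M[G]\) is closed under \(\kappa\)-sequences in \(V[G]\), these two models compute the same posets \(\Add(\kappa,\eta)\).

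\medskip
\textit{The homomorphism.}\quad Let \(\eta\) be \(0\) or \(\Lambda\), and let \(H\subseteq\Add(\kappa,\eta)\) be \(V[G]\)-generic. We regard \(H\) as a function \(\eta\times\kappa\to2\), and also as a generic for stage \(\kappa\) of \(j(\bbP)\). In \(M[G][H]\) let \(z_H=(y^*,w_H)\), where
\begin{equation*}
w_H=\{B\cap y^*\mid B\in\hat P,\ x(B)\in\eta\times\kappa,\ H(x(B))=1\}.
\end{equation*}
By the closure of \(\bbR\), some \(r\in\bbR\) decides ``\(z_H\in\dot Y\)'' for every name \(\dot Y\in\hat\calN\). Fix in \(M[G]\) an \(\Add(\kappa,\eta)\)-name for such a condition \(r\).

If \(K\subseteq\bbR\) is \(V[G][H]\)-generic and contains \(r\), then \(j\) lifts to an embedding \(\hat\jmath\colon V[G]\to M[G][H][K]\), and \(z_H\in\hat\jmath(Z)\). Let
\begin{equation*}
U_H=\{Y\in\power(Z)^{V[G]}\mid z_H\in\hat\jmath(Y)\}.
\end{equation*}
This is an ultrafilter on \(\power(Z)^{V[G]}\), closed under intersections of sequences in \(V[G]\) of length less than \(\kappa\). For \(\dot Y\in\calN\), we have \(\dot Y^G\in U_H\) if and only if \(r\) forces \(z_H\in j(\dot Y)\). So \(U_H\) does not depend on \(K\), and it has an \(\Add(\kappa,\eta)\)-name \(\dot U\) in \(V[G]\). Taking Boolean values,
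\begin{equation*}
h(Y)=\lVert\check Y\in\dot U\rVert
\end{equation*}
defines in \(V[G]\) a \(\kappa\)-complete homomorphism \(h\colon\power(Z)\to\bbB_\kappa(\eta\times\kappa)\). Since \(j[\lambda]\subseteq y^*\),
\begin{equation}\label{eq:fine}
h(\{(y,w)\in Z\mid\alpha\in y\})=1\qquad\text{for all }\alpha<\lambda.
\end{equation}

When \(\eta=0\), \(h\) is two-valued. By \eqref{eq:fine}, projecting to the first coordinate gives a fine \(\kappa\)-complete ultrafilter on \(\power_\kappa(\lambda)\). As \(\lambda\) can be arbitrarily large, \(\kappa\) is strongly compact in \(V[G]\).

\medskip
\textit{The family.}\quad Now let \(\eta=\Lambda\). For \(A\in\power(\lambda)^V\), the choices of \(y^*\) and \(x\) give
\begin{equation*}
X_A\in U_H\iff j(A)\cap y^*\in w_H\iff H(c(A))=1.
\end{equation*}
So \(h(X_A)\) is the condition \(\{(c(A),1)\}\). If \(Y\subseteq Z\) has cardinality less than \(\lambda\), then some \(\alpha<\lambda\) belongs to no first coordinate of a member of \(Y\), and hence \(h(Y)=0\) by \eqref{eq:fine}.

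We finish as in \cite[Lemma~2.1]{kunen}. Enumerate the kernel of \(h\) as \(\tup{N_\xi\mid\xi<\Lambda}\), and let \(\calA\) consist of the sets
\begin{equation*}
A_{\xi,\zeta}=X_{c^{-1}(\xi,\zeta)}\setminus N_\xi\qquad(\xi<\Lambda,\ \zeta<\kappa).
\end{equation*}
These are distinct, as they have distinct images under \(h\). Identifying \(\calA\) with \(\Lambda\times\kappa\), the \(\kappa\)-completeness of \(h\) gives \(h(\calA^p)=p\neq0\) for every \(p\in\Add(\kappa,\Lambda)\). Thus \(\calA\) is a uniform \(\kappa\)-independent family of cardinality \(\Lambda\).

Let \(Y\subseteq Z\). Replacing \(Y\) by its complement if necessary, there is \(p\leq h(Y)\). Then \(\calA^p\setminus Y=N_\xi\) for some \(\xi\). Choose \(\zeta\) with \((\xi,\zeta)\notin\dom p\). The set \(\calA^p\cap A_{\xi,\zeta}\) is contained in \(Y\), so \(Y\) is settled. Hence \(\calA\) is maximal.
\end{proof}

\begin{rk}
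Tallness cannot simply be deleted from Theorem~A(1). Remove the option \(\eta=0\) from each lottery above. The construction of the families is unaffected, and \(\GCH\) from \(\kappa\) onwards is preserved if it held initially. However, \(\kappa\) is no longer measurable. If \(i\colon V[G]\to N[i(G)]\) were an ultrapower embedding with critical point \(\kappa\), where \(N\) is the image of \(V\), then \(N\) would contain \(\power(\kappa)^V\), and so \(N[G]\) would contain \(\power(\kappa)^{V[G]}\). Yet stage \(\kappa\) of \(i(G)\) would be a subset of \(\kappa\) in \(V[G]\setminus N[G]\).
\end{rk}

\subsection{Small values of \texorpdfstring{\(\theta\)}{theta}}\label{ss:small}

When there is no measurable cardinal at or below \(\theta\), we force with the Cohen algebra instead of looking for an ultrafilter on it. Suppose that \(h\colon\power(\rho)\to\bbB_\theta(X)\) is a \(\theta\)-complete homomorphism and \(H\) is generic for \(\bbB_\theta(X)\). Then \(h^{-1}[H]\) is an ultrafilter on the ground model power set of \(\rho\), complete for ground model sequences of length less than \(\theta\). No countable sequences are added, so its ultrapower is well-founded.

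\begin{proof}[Proof of Theorem~C]
(1).\quad Lemma~\ref{lem:count}, with \(\eta=\mu\), gives a \(\theta\)-complete homomorphism \(h\colon\power(\mu^+)\to\bbB_\theta(X)\). As \(\mu\) is a strong limit, \(h\) vanishes on sets of cardinality less than \(\mu\). As \(\cf(\mu)=\omega\), it vanishes on sets of cardinality \(\mu\) too. Let \(j\colon V\to M\subseteq V[H]\) be the associated generic ultrapower. Then \(j\) is continuous at ordinals of countable cofinality, and
\begin{equation*}
\varepsilon=\sup j[\mu^+]\leq[\id]<j(\mu^+).
\end{equation*}

Let \(S\subseteq\mu^+\) be a stationary set of ordinals of countable cofinality. By the \(\theta^+\)-c.c., \(\mu^+\) is regular and \(S\) is stationary in \(V[H]\). In particular \(\varepsilon\) has uncountable cofinality in \(M\). If \(C\in M\) is a club in \(\varepsilon\), then \(j^{-1}[C]\) is unbounded in \(\mu^+\) and closed under countable suprema, so it meets \(S\). Thus \(j(S)\) reflects at \(\varepsilon\) in \(M\), and by elementarity \(S\) reflects in \(V\). Since \(\square_\mu\) yields a non-reflecting set \(S\) of this kind, \(\square_\mu\) fails.

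\medskip
(2).\quad Suppose that \(\kappa\) is \(\theta^+\)-strongly compact. By \(\GCH\), \(2^{{<}\kappa}=\kappa\) and \(\Add(\theta,\kappa)\) has the \(\theta^+\)-c.c. By \cite[Theorem~A and its proof]{rs}, this forcing adds a maximal \(\theta\)-independent family of cardinality \(2^\lambda\) for every \(\lambda\) with \(\cf(\lambda)\geq\kappa\).

Conversely, let \(G\) be generic for a \(\theta^+\)-c.c.\ forcing \(\bbP\), and suppose that in \(V[G]\) the cardinal \(\theta\) is regular and there are arbitrarily large maximal \(\theta\)-independent families. Fix a regular \(\gamma>\abs\bbP+\theta^+\). Then \(V[G]\) satisfies \(\GCH\) from \(\gamma\) onwards, and \((2^\theta)^\gamma=\gamma^+\) there. In \(V[G]\), apply Lemma~\ref{lem:count} with \(\eta=\gamma^{++}\), choose a set \(Y\) of least cardinality \(\rho\) with \(h'(Y)\neq0\), and identify \(Y\) with \(\rho\). Note that \(\rho\) is \(\gamma^+\), \(\gamma^{++}\) or \(\gamma^{+3}\). Forcing below \(h'(Y)\), we obtain in \(V[G][H]\) a uniform ultrafilter \(U\) on \(\power(\rho)^V\) with a well-founded ultrapower \(j\colon V\to M\) such that \(\crit(j)\geq\theta\).

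If \(\crit(j)\) were a successor cardinal \(\chi^+\) of \(V\), then \(j(\chi^+)=(\chi^+)^M\) would exceed it, so it would be collapsed in \(M\). Both \(\theta\) and \(\theta^+\) are successor cardinals of \(V\) that remain cardinals in \(V[G][H]\). Hence \(\crit(j)\geq\theta^{++}\), and \(U\) is \(\theta^{++}\)-complete for sequences from \(V\).

The two-step iteration adding \(G\) and \(H\) has the \(\theta^+\)-c.c. Take a condition forcing the above properties of \(U\), and let \(I\in V\) be the ideal of subsets of \(\rho\) that it forces out of \(U\). Then \(I\) is \(\theta^{++}\)-complete and \(\theta^+\)-saturated, and it contains all sets of cardinality less than \(\rho\). By Tarski's theorem \cite[Section~16]{kanamori}, a \(\nu\)-complete \(\chi\)-saturated ideal has an atom whenever \(2^{{<}\chi}<\nu\). Since \(2^\theta<\theta^{++}\), \(I\) has an atom, and so \(\rho\) carries a uniform \(\theta^+\)-complete ultrafilter in \(V\). By Fact~\ref{fact:kp}, so does \(\gamma\). This holds for all sufficiently large regular \(\gamma\), so Fact~\ref{fact:ketonen} gives a \(\theta^+\)-strongly compact cardinal.
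\end{proof}

\section{The future}\label{s:future}

Our equiconsistencies include a tall cardinal. The remark in Section~\ref{ss:sc} shows that it is needed for the direct implication, but it may not be needed for consistency strength.

\begin{qn}
If there are maximal \(\kappa\)-independent families of arbitrarily large cardinality for an inaccessible \(\kappa\), must a strongly compact cardinal be consistent?
\end{qn}

By Theorem~C(1) and a theorem of Steel \cite{steel}, arbitrarily large maximal \(\sigma\)-independent families imply that either \(\mathsf{AD}\) holds in \(L(\mathbb R)\), or the singular cardinals hypothesis fails at every strong limit cardinal of countable cofinality. We do not know whether the second alternative offers a cheaper construction.

\begin{qn}
Are arbitrarily large maximal \(\sigma\)-independent families consistent with \(\square_\mu\) holding at every singular \(\mu\)?
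\end{qn}

Finally, part (2) of Theorem~\ref{thm:cohen} uses some compactness in order to reach all sets \(X\), whereas part (1) uses none.

\begin{qn}
If \(\kappa\) is tall and \(2^\kappa=\kappa^+\), does every \(\bbB_\kappa(X)\) carry a \(\kappa\)-complete ultrafilter?
\end{qn}

\end{document}
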